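\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\Od}{\Omega_\delta}
\newcommand{\Wd}{\omega_\delta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\grad}{\ddot{\mathcal{G}}_\delta}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kadm}{\mathbb{A}}
\newcommand{\knl}{\ddot{\kappa}}
\newcommand{\qnl}{\ddot{\sigma}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ih}{\hat{\imath}}
\newcommand{\Ih}{\hat{I}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
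\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of localization for optimal control\\
in the coefficients of nonlocal nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schytt and Evgrafov proved that the minimal complementary energy of the nonlocal
\(p\)-Laplacian, viewed as a function of the conductivity, \(\Gamma\)-converges to the local one
as the horizon shrinks to zero.
We give a short, self-contained proof under the same hypotheses.
The nonlocal Dirichlet energy is an average over bond lengths, so an upper bound for it also holds
at some single length.
Selecting this length removes the kernel from the problem, and what remains is the
difference quotient criterion for weak derivatives, applied one direction at a time.
The proof constructs no recovery flux, never approximates the conductivity, and does not
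invoke the theorems of Bourgain--Brezis--Mironescu or Ponce.
\end{abstract}

\section{Introduction}\label{sec:intro}

The problem of spreading a fixed supply of conducting material over a heated body, so as to keep it
cool on average, goes back to C\'ea and Malanowski~\cite{CM}.
We consider its version for the \(p\)-Laplacian, in the setting of Schytt and Evgrafov~\cite{SE}.
Fix a bounded Lipschitz domain \(\Om\subset\Rn\), \(n\geq2\), conjugate exponents
\(p,q\in(1,\infty)\), and a heat source \(f\in L^q(\Om)\).
The admissible conductivities form a nonempty, convex, weakly\(^*\) compact set
\(\kadm\subset L^\infty(\Om)\), whose elements satisfy
\(0<\underline{\kappa}\leq\kappa\leq\overline{\kappa}<\infty\).
For a temperature \(u\in\U_{\loc}=W^{1,p}_0(\Om)\) put
\[
  E_{\loc}(\kappa;u)=\int_\Om\kappa|\nabla u|^p\dd x,\qquad \ell(u)=\int_\Om fu\dd x.
\]
The design problem is to find
\(p_{\loc}=\sup_{\kappa\in\kadm}\inf_{u\in\U_{\loc}}[\frac1pE_{\loc}(\kappa;u)-\ell(u)]\).
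Outside \(\Om\), temperatures are always extended by zero, and conductivities by one fixed constant from
\([\underline{\kappa},\overline{\kappa}]\).

\subsection{The dual formulation}

Let \(\Q_{\loc}(f)\) consist of the fluxes \(\sigma\in L^q(\Om;\Rn)\) with \(\Div\sigma=f\), that is, with
\begin{equation}\label{eq:Qloc}
  \int_\Om\sigma\cdot\nabla u\dd x=-\ell(u),\qquad\forall u\in\U_{\loc}.
\end{equation}
The complementary energy, its minimal value, and the optimal value of the dual design problem are
\[
  \Ih_{\loc}(\kappa;\sigma)=\frac1q\int_\Om\kappa^{1-q}|\sigma|^q\dd x,\qquad
  \ih_{\loc}(\kappa)=\inf_{\sigma\in\Q_{\loc}(f)}\Ih_{\loc}(\kappa;\sigma),\qquad
  d_{\loc}=\inf_{\kappa\in\kadm}\ih_{\loc}(\kappa).
\]

\subsection{The nonlocal model}

For each horizon \(\delta>0\) let \(\Od=\Om+B(0,\delta)\), and let \(\Wd\geq0\) be a radial kernel that
vanishes outside \(B(0,\delta)\) and satisfies
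\begin{equation}\label{eq:norm}
  \int_{\Rn}|z|^p\Wd^p(z)\dd z=K_{p,n}^{-1},\qquad
  K_{p,n}=|\Sn|^{-1}\int_{\Sn}|s_1|^p\dd s.
\end{equation}
Nothing else is assumed about the kernels.
The nonlocal gradient and the conductivity of the bond \((x,x')\) are defined by
\begin{equation}\label{eq:bond}
  \grad u(x,x')=[u(x)-u(x')]\Wd(x-x'),\qquad
  \knl^{1-q}(x,x')=\frac{\kappa^{1-q}(x)+\kappa^{1-q}(x')}{2}.
\end{equation}
Temperatures belong to \(\U_\delta=\{\,u\in L^p(\Om)\colon\grad u\in L^p(\Od\times\Od)\,\}\),
which contains \(C^\infty_c(\Om)\) by~\eqref{eq:norm}.
The nonlocal divergence is the negative adjoint of \(\grad\).
Thus the set \(\Q_\delta(f)\) of two-point fluxes with divergence \(f\) consists of those
\(\qnl\in L^q(\Od\times\Od)\) for which
\begin{equation}\label{eq:Qd}
  \iint_{\Od\times\Od}\qnl\,\grad u\dd x\dd x'=-\ell(u),\qquad\forall u\in\U_\delta.
\end{equation}
The nonlocal energies are
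\[
  E_\delta(\kappa;u)=\iint_{\Od\times\Od}\knl\,|\grad u|^p\dd x\dd x',\qquad
  \Ih_\delta(\kappa;\qnl)=\frac1q\iint_{\Od\times\Od}\knl^{1-q}|\qnl|^q\dd x\dd x',
\]
and \(\ih_\delta(\kappa)\), \(d_\delta\), \(p_\delta\) are defined as above, with \(\delta\) in place of ``loc''.

\subsection{The contribution of this work}

The main result of~\cite{SE}, Theorem~4.9 there, states that \(\ih_\delta\) \(\Gamma\)-converges to
\(\ih_{\loc}\) on \(\kadm\) for the weak\(^*\) topology; the case \(p=2\) is due to Evgrafov and Bellido~\cite{EB}.
We reprove it as Theorem~\ref{thm:main}, and recover the accompanying convergence of optimal values,
designs, and fluxes in Corollary~\ref{cor:solutions}.

The difficult half is the inequality \(\limsup_{\delta\searrow0}\ih_\delta(\kappa)\leq\ih_{\loc}(\kappa)\).
In~\cite{SE} a smooth local flux is lifted to a two-point flux by a nonlinear operator.
A long computation, with separate arguments for \(p>2\) and \(p<2\), shows that the divergence of the lift
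converges, and a stability estimate then restores the constraint.

The other known route works with temperatures, and has been followed for closely related design problems
in~\cite{AMR,ACM,MSS}.
Its outer structure is simple and we keep it: a fixed test function gives one inequality, and
lower semicontinuity of the Dirichlet energies gives the other.
Its substance, however, lies in three imported results: a uniform nonlocal Poincar\'e inequality,
a nonlocal compactness theorem~\cite{BBM,P1}, and Ponce's lower bound~\cite{P2} extended to measurable coefficients.
Mu\~noz~\cite{M} obtains this extension by starting from Ponce's inequality, or from its proof by mollification,
and then passing to rough coefficients by covering and approximation arguments.
Nonlocal compactness and \(\Gamma\)-convergence theorems also underlie Evgrafov's recent analysis of a
free-material variant of the problem~\cite{E}.

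Here the first of the three results is a telescoping sum (Lemma~\ref{lem:poincare}).
The second is not needed, because \(\ell\) is weakly continuous.
The third is proved directly, for weakly convergent sequences, by selecting one bond length and applying
H\"older's inequality once (Lemma~\ref{lem:lsc}).
We do not reprove the consistency of the lifting operator of~\cite{SE}, since it plays no role in this argument.

The individual tools are old.
Proposition~\ref{prop:duality} is the classical duality for minimum norm problems~\cite[Chapter~5]{L}.
Iterating short steps is a known way to obtain nonlocal Poincar\'e inequalities, see for example~\cite{FKV}.
The closest precedent for Lemma~\ref{lem:lsc} is the work of Andreu, Maz\'on, Rossi, and
Toledo~\cite{AMRT1,AMRT2}, who pass to weak limits in difference quotients when the kernels are rescalings of one
fixed profile.
The use of Fatou's lemma with respect to the bonds is familiar from Gobbino~\cite{G}, and the test for a weak
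derivative is the textbook one~\cite[Proposition~9.3]{B}.
What we add is the selection of a single length, which makes these tools sufficient for arbitrary kernels.

Apart from basic integration theory and functional analysis, we quote only two facts, both about local Sobolev
spaces on a bounded Lipschitz domain.
One is Poincar\'e's inequality in \(W^{1,p}_0(\Om)\).
The other is the characterization by zero extension~\cite[Theorem~5.29]{AF}:
\begin{equation}\label{eq:zero}
  u\in W^{1,p}(\Rn)\ \text{ and }\ u=0\ \text{ a.e.\ outside }\Om
  \quad\Longrightarrow\quad u\in W^{1,p}_0(\Om).
\end{equation}

\subsection{Outline}

Section~\ref{sec:dual} decomposes the nonlocal energy into bonds and expresses the minimal complementary energy
through temperatures.
Section~\ref{sec:loc} proves the two one-sided estimates and draws the conclusions.

\section{Bond energies and the dual variational principle}\label{sec:dual}

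For \(z\in\Rn\setminus\{0\}\) define the difference quotient and the energy of the bonds with offset \(z\) by
\[
  \Delta_zu(x)=\frac{u(x+z)-u(x)}{|z|},\qquad
  e(\kappa;u;z)=\int_{\Rn}\knl(x,x+z)\,|\Delta_zu(x)|^p\dd x.
\]
Introduce the measures
\[
  \dd\nu_\delta(r)=K_{p,n}|\Sn|\,r^{n+p-1}\Wd^p(r)\dd r\quad\text{on }(0,\delta),\qquad
  \dd\lambda(s)=\frac{\dd s}{K_{p,n}|\Sn|}\quad\text{on }\Sn.
\]
By~\eqref{eq:norm}, \(\nu_\delta\) is a probability measure.
The measure \(\lambda\) does not depend on \(\delta\), has mass \(K_{p,n}^{-1}\), and satisfies
\begin{equation}\label{eq:sphere}
  \int_{\Sn}|\xi\cdot s|^p\dd\lambda(s)=|\xi|^p,\qquad\forall\xi\in\Rn.
\end{equation}
Since \(\grad u\) vanishes outside \(\Od\times\Od\), the substitution \(x'=x+rs\) and Tonelli's theorem give
\begin{equation}\label{eq:polar}
  E_\delta(\kappa;u)=\int_0^\delta\int_{\Sn}e(\kappa;u;rs)\dd\lambda(s)\dd\nu_\delta(r).
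\end{equation}

\begin{lemma}[Uniform Poincar\'e inequality]\label{lem:poincare}
For all \(\delta>0\), \(\kappa\in\kadm\), and \(u\in\U_\delta\),
\[
  \underline{\kappa}\,\|u\|_{L^p(\Om)}^p\leq K_{p,n}(\diam\Om+\delta)^pE_\delta(\kappa;u).
\]
\end{lemma}
\begin{proof}
Given \(0<|z|<\delta\), choose an integer \(m\) with \(\diam\Om<m|z|\leq\diam\Om+\delta\).
If \(x\in\Om\), then \(u(x+mz)=0\), so \(u(x)=-|z|\sum_{j=0}^{m-1}\Delta_zu(x+jz)\).
Hence \(\|u\|_{L^p(\Om)}\leq m|z|\,\|\Delta_zu\|_{L^p(\Rn)}\), and therefore
\(\underline{\kappa}\|u\|^p_{L^p(\Om)}\leq(\diam\Om+\delta)^pe(\kappa;u;z)\).
Now integrate as in~\eqref{eq:polar}.
\end{proof}

In the next statement the subscript \(\star\) stands either for ``loc'' or for some \(\delta>0\).

\begin{proposition}[Strong duality]\label{prop:duality}
Let \(\kappa\in\kadm\) and
\(N_\star(\kappa)=\sup\{\,\ell(u)\colon u\in\U_\star,\ E_\star(\kappa;u)\leq1\,\}\).
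The infimum defining \(\ih_\star(\kappa)\) is attained at a unique flux, and
\begin{equation}\label{eq:duality}
  \ih_\star(\kappa)=\frac1qN_\star(\kappa)^q
  =\sup_{u\in\U_\star}\Big[\ell(u)-\frac1pE_\star(\kappa;u)\Big].
\end{equation}
In particular, \(p_\star=-d_\star\).
\end{proposition}
\begin{proof}
Write \((G,w)\) for \((\nabla,\kappa)\) or \((\grad,\knl)\), as appropriate.
Equip the target space \(L^p\) of \(G\) with the norm \((\int w|g|^p)^{1/p}\).
Its dual is \(L^q\) with the norm \((\int w^{1-q}|\sigma|^q)^{1/q}=[q\Ih_\star(\kappa;\sigma)]^{1/q}\).
By Poincar\'e's inequality or Lemma~\ref{lem:poincare}, \(Gu\mapsto-\ell(u)\) is a well-defined bounded linear
functional on the subspace \(G(\U_\star)\), and its norm is \(N_\star(\kappa)\).
By~\eqref{eq:Qloc} and~\eqref{eq:Qd}, the elements of \(\Q_\star(f)\) are exactly its bounded linear extensions
to \(L^p\).
No extension has a smaller norm, and the Hahn--Banach theorem provides one with the same norm, which is unique by
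strict convexity.
This proves the first equality.
The second follows by scaling \(u\), because \(\sup_{t\geq0}(Nt-t^p/p)=N^q/q\) for \(N\geq0\).
\end{proof}

\section{Localization}\label{sec:loc}

Throughout this section \((\delta_k)\) denotes a sequence of positive numbers tending to zero.

\subsection{Bounding the local problem from above}

\begin{proposition}\label{prop:liminf}
If \(\kappa_k\wsto\kappa\) in \(\kadm\), then
\(\ih_{\loc}(\kappa)\leq\liminf_{k\to\infty}\ih_{\delta_k}(\kappa_k)\).
\end{proposition}
\begin{proof}
Fix \(v\in C^\infty_c(\Om)\).
Since \(t\mapsto t^{1-q}\) is convex and decreasing, \(\knl_k(x,x')\leq\frac12[\kappa_k(x)+\kappa_k(x')]\).
As \(|\grad v|\) is symmetric in \((x,x')\), this gives
\[
  E_{\delta_k}(\kappa_k;v)\leq\int_{\Rn}\kappa_kg_k\dd x,\qquad\text{where}\quad
  g_k(x)=\int_0^{\delta_k}\!\!\int_{\Sn}|\Delta_{rs}v(x)|^p\dd\lambda(s)\dd\nu_{\delta_k}(r).
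\]
For large \(k\) the function \(g_k\) vanishes outside \(\Om\).
Also \(g_k\to|\nabla v|^p\) uniformly, by Taylor's theorem and~\eqref{eq:sphere}.
Thus \(\int\kappa_kg_k\dd x\to E_{\loc}(\kappa;v)\), and~\eqref{eq:duality} yields
\[
  \liminf_{k\to\infty}\ih_{\delta_k}(\kappa_k)\geq\ell(v)-\frac1pE_{\loc}(\kappa;v).
\]
The supremum of the right-hand side over \(v\) is \(\ih_{\loc}(\kappa)\), by density and~\eqref{eq:duality}.
\end{proof}

\subsection{Bounding the local problem from below}

\begin{lemma}[Lower semicontinuity]\label{lem:lsc}
Let \(\kappa\in\kadm\) and \(u_k\in\U_{\delta_k}\).
Suppose that \(E_{\delta_k}(\kappa;u_k)\leq1\) and \(u_k\wto u\) weakly in \(L^p(\Om)\).
Then \(u\in W^{1,p}_0(\Om)\) and \(E_{\loc}(\kappa;u)\leq1\).
\end{lemma}
\begin{proof}
Since \(\nu_{\delta_k}\) is a probability measure, \eqref{eq:polar} provides a length \(r_k\in(0,\delta_k)\) with
\(\int_{\Sn}e(\kappa;u_k;r_ks)\dd\lambda(s)\leq1\).
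By Fatou's lemma,
\begin{equation}\label{eq:fatou}
  \int_{\Sn}M(s)\dd\lambda(s)\leq1,\qquad\text{where}\quad
  M(s)=\liminf_{k\to\infty}e(\kappa;u_k;r_ks).
\end{equation}
Fix a direction \(s\) with \(M(s)<\infty\), put \(z_k=r_ks\), and let \(\phi\in C^\infty_c(\Rn)\).
A change of variables and H\"older's inequality give
\begin{equation}\label{eq:holder}
  \bigg|\int_{\Rn}u_k\,\Delta_{-z_k}\phi\dd x\bigg|
  =\bigg|\int_{\Rn}\phi\,\Delta_{z_k}u_k\dd x\bigg|
  \leq e(\kappa;u_k;z_k)^{1/p}\bigg[\int_{\Rn}\knl^{1-q}(x,x+z_k)|\phi(x)|^q\dd x\bigg]^{1/q}.
\end{equation}
On the left, \(\Delta_{-z_k}\phi\to-\partial_s\phi\) uniformly.
By~\eqref{eq:bond}, the integral in brackets equals
\(\frac12\int\kappa^{1-q}(x)[|\phi(x)|^q+|\phi(x-z_k)|^q]\dd x\), which tends to \(\int\kappa^{1-q}|\phi|^q\dd x\).
Taking the lower limit in~\eqref{eq:holder}, we find
\[
  \bigg|\int_{\Rn}u\,\partial_s\phi\dd x\bigg|
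  \leq M(s)^{1/p}\bigg[\int_{\Rn}\kappa^{1-q}|\phi|^q\dd x\bigg]^{1/q},
  \qquad\forall\phi\in C^\infty_c(\Rn).
\]
By the Riesz representation theorem, the distributional derivative \(\partial_su\) belongs to \(L^p(\Rn)\) and
\(\int_{\Rn}\kappa|\partial_su|^p\dd x\leq M(s)\).

This holds for almost every \(s\), and in particular for \(n\) linearly independent directions.
Hence \(u\in W^{1,p}(\Rn)\), and \(u\in W^{1,p}_0(\Om)\) by~\eqref{eq:zero}.
Finally, \eqref{eq:sphere} and~\eqref{eq:fatou} give
\[
  E_{\loc}(\kappa;u)=\int_{\Sn}\int_\Om\kappa|\partial_su|^p\dd x\dd\lambda(s)
  \leq\int_{\Sn}M(s)\dd\lambda(s)\leq1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:limsup}
For every \(\kappa\in\kadm\) we have \(\limsup_{\delta\searrow0}\ih_\delta(\kappa)\leq\ih_{\loc}(\kappa)\).
\end{proposition}
\begin{proof}
Choose \(\delta_k\to0\) and \(u_k\in\U_{\delta_k}\) with \(E_{\delta_k}(\kappa;u_k)\leq1\) and
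\(\ell(u_k)\to\limsup_{\delta\searrow0}N_\delta(\kappa)\).
By Lemma~\ref{lem:poincare}, a subsequence of \((u_k)\) converges weakly in \(L^p(\Om)\) to some \(u\).
By Lemma~\ref{lem:lsc}, \(u\) is admissible in the definition of \(N_{\loc}(\kappa)\).
Thus \(\limsup_{\delta\searrow0}N_\delta(\kappa)=\ell(u)\leq N_{\loc}(\kappa)\), and the claim follows
from~\eqref{eq:duality}.
\end{proof}

\subsection{\texorpdfstring{\(\Gamma\)}{Gamma}-convergence and its consequences}

\begin{theorem}[Schytt--Evgrafov]\label{thm:main}
Endow \(\kadm\) with the weak\(^*\) topology of \(L^\infty(\Om)\).
Then \(\ih_\delta\) \(\Gamma\)-converges to \(\ih_{\loc}\) on \(\kadm\) as \(\delta\searrow0\), and constant sequences
are recovery sequences.
\end{theorem}
\begin{proof}
The weak\(^*\) topology is metrizable on the bounded set \(\kadm\), so the sequential definition of
\(\Gamma\)-convergence applies.
Its two conditions are Propositions~\ref{prop:liminf} and~\ref{prop:limsup}.
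\end{proof}

It remains to record what the theorem implies for solutions.
Following~\cite{EB,SE}, we compare two-point fluxes with local ones by means of
\[
  R_\delta\qnl(x)=\int_{\Od}(x-x')\,\qnl(x,x')\,\Wd(x-x')\dd x',\qquad x\in\Om.
\]
By H\"older's inequality and~\eqref{eq:norm}, \(R_\delta\) maps \(L^q(\Od\times\Od)\) into \(L^q(\Om;\Rn)\).
The two flux estimates in the next proof are adapted from~\cite[Section~4.1]{SE}.

\begin{corollary}\label{cor:solutions}
We have \(d_\delta\to d_{\loc}\) and \(p_\delta\to p_{\loc}\) as \(\delta\searrow0\).
Moreover, let \(\kappa_k\in\kadm\) be optimal designs, or more generally let
\(\ih_{\delta_k}(\kappa_k)-d_{\delta_k}\to0\).
Let \(\qnl_k\in\Q_{\delta_k}(f)\) be the optimal flux for \(\kappa_k\), and put \(\sigma_k=R_{\delta_k}\qnl_k\).
Then \((\kappa_k,\sigma_k)\) is relatively sequentially compact for the weak\(^*\) topology of \(L^\infty(\Om)\) and
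the weak topology of \(L^q(\Om;\Rn)\), and each of its limit points minimizes \(\Ih_{\loc}\) over
\(\kadm\times\Q_{\loc}(f)\).
\end{corollary}
\begin{proof}
Proposition~\ref{prop:limsup} gives \(\limsup d_\delta\leq d_{\loc}\).
Proposition~\ref{prop:liminf}, applied to convergent subsequences of almost optimal designs in the compact set
\(\kadm\), gives \(\liminf d_\delta\geq d_{\loc}\).
This proves the first claim, since \(p_\star=-d_\star\).
In particular, \(\ih_{\delta_k}(\kappa_k)\to d_{\loc}\), so the norms \(\|\qnl_k\|_{L^q}\) are bounded.

The flux \(-\qnl_k(x',x)\) is feasible and has the same energy as \(\qnl_k(x,x')\), so the two coincide by uniqueness.
Therefore \(\ih_{\delta_k}(\kappa_k)=\frac1q\iint\kappa_k^{1-q}(x)|\qnl_k(x,x')|^q\dd x\dd x'\).
For \(\psi\in L^p(\Om;\Rn)\), integrate Young's inequality
\(ab\leq\frac1p\kappa_k(x)|a|^p+\frac1q\kappa_k^{1-q}(x)|b|^q\) over \(\Om\times\Om_{\delta_k}\), with
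\(a=\psi(x)\cdot(x-x')\,\omega_{\delta_k}(x-x')\) and \(b=\qnl_k(x,x')\).
In view of~\eqref{eq:sphere}, the result is
\begin{equation}\label{eq:young}
  \int_\Om\Big[\psi\cdot\sigma_k-\frac1p\kappa_k|\psi|^p\Big]\dd x\leq\ih_{\delta_k}(\kappa_k).
\end{equation}
The supremum of the left-hand side over \(\psi\) is \(\Ih_{\loc}(\kappa_k;\sigma_k)\).
Hence \((\sigma_k)\) is bounded in \(L^q(\Om;\Rn)\), and compactness follows.

Let \((\kappa,\sigma)\) be a limit point.
Passing to the limit in~\eqref{eq:young} and then maximizing over \(\psi\), we get
\(\Ih_{\loc}(\kappa;\sigma)\leq d_{\loc}\).
Finally, for \(v\in C^\infty_c(\Om)\), identity~\eqref{eq:Qd} gives
\[
  \int_\Om\sigma_k\cdot\nabla v\dd x+\ell(v)
  =\iint\qnl_k(x,x')\,[\nabla v(x)\cdot(x-x')-v(x)+v(x')]\,\omega_{\delta_k}(x-x')\dd x\dd x'.
\]
The expression in square brackets is \(O(\delta_k|x-x'|)\) when \(|x-x'|<\delta_k\).
By H\"older's inequality and~\eqref{eq:norm}, the right-hand side is \(O(\delta_k)\).
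Thus \(\sigma\in\Q_{\loc}(f)\), and \((\kappa,\sigma)\) is optimal.
\end{proof}

\begin{remark}[Other averaging rules]
Theorem~\ref{thm:main} remains true for any measurable averaging rule with
\[
  \min\{\kappa(x),\kappa(x')\}\leq\knl(x,x')\leq\tfrac12[\kappa(x)+\kappa(x')],
\]
which includes the arithmetic, geometric, and harmonic means.
The upper bound is all that Proposition~\ref{prop:liminf} uses.
The lower bound gives
\(\knl^{1-q}(x,x+z)\leq\kappa^{1-q}(x)+|\kappa^{1-q}(x+z)-\kappa^{1-q}(x)|\), and the last term tends to zero in
\(L^1(\Rn)\) as \(z\to0\).
So the integral in brackets in~\eqref{eq:holder} has upper limit at most \(\int\kappa^{1-q}|\phi|^q\dd x\), which
suffices for Lemma~\ref{lem:lsc}.
\end{remark}

\end{document}
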